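# Complete coherence for pseudo commutative monads

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the free symmetric monoidal 2-category with a pseudo commutative strong 2-monad. Its 2-cells are braids constrained by the nesting of the monad, and a single 2-monad on **Cat** separates all of them. When the pseudo commutativity is symmetric, every formal diagram of 2-cells commutes. Without symmetry, underlying braids do not determine formal 2-cells, and we find exactly when they do. We deduce that the free algebra functor of any pseudo commutative 2-monad, on any symmetric monoidal 2-category, is a multifunctor with a braided refinement, and that symmetry is the exact hypothesis for pseudo symmetry.

## 1. Introduction

A strong monad $T$ on a symmetric monoidal category gives two maps $TA\otimes TB\to T(A\otimes B)$. It is commutative when they agree [K70]. For many 2-monads they are only isomorphic. Building on Kelly [K74], Hyland and Power [HP02] imposed seven axioms on such an isomorphism $\Gamma$, and an optional eighth called symmetry. They constructed a **Cat**-multicategory $T\text{-Alg}$ of algebras and pseudo multilinear maps, which is symmetric when $\Gamma$ is.

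Manco [M25] proved that, for symmetric $\Gamma$ on a 2-category $\mathcal K$ with finite products, the free algebra functor $\mathcal K\to T\text{-Alg}$ is a pseudo symmetric multifunctor in the sense of Yau [Y23]. We remove the hypothesis on $\mathcal K$, as he expected to be possible, and determine what happens without the hypothesis on $\Gamma$.

**Theorem 1.1** (Theorems 6.3 and 6.4). *Let $T$ be a pseudo commutative strong 2-monad on a symmetric monoidal 2-category $\mathcal K$.*

1. *The free algebra functor extends to a **Cat**-multifunctor $\mathcal K\to T\text{-Alg}$.*
2. *The underlying multifunctor $\mathcal K\to\mathcal K$ extends to a symmetric **Cat**-multifunctor $\mathcal K\times\mathcal B\to\mathcal K$, where $\mathcal B$ is the operad of coloured braids.*
3. *Permuting inputs preserves the multimaps of $T\text{-Alg}$ if and only if $\Gamma$ is symmetric. In that case the multifunctor in (1) is pseudo symmetric.*

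Manco also obtained a coherence result conjectured by Hyland and Power, concerning the $n!$ maps $TA_1\times\dots\times TA_n\to T(A_1\times\dots\times A_n)$. Without symmetry, it arranges these maps in a diagram indexed by the weak order on $\Sigma_n$. We derive Theorem 1.1 from a coherence theorem for all formal cells, with arbitrary source and target.

An expression $X$ built from variables by $\otimes$ and $T$ is a forest, ordered by scope. A formal 1-cell $X\to Y$ has a *shape* $f$, which records where each symbol goes. A *fibre* of $f$ is the poset of occurrences of $T$ in $X$ that are sent to a given occurrence of $T$ in $Y$. For a finite poset $P$, let $\mathcal B(P)$ be the groupoid of braids on $P$ in which comparable strands never cross, even during an isotopy (Definition 3.1).

**Theorem 1.2** (Theorems 3.9 and 4.3). *The free strict symmetric monoidal 2-category with a pseudo commutative strong 2-monad has forests as objects, and hom-categories*
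$$\mathcal F(X,Y)=\coprod_{f}\ \prod_{y}\mathcal B(f^{-1}y),$$
*where $f$ runs over shapes and $y$ over occurrences of $T$ in $Y$. There is one pseudo commutative 2-monad on **Cat** in which distinct parallel cells of $\mathcal F$ remain distinct.*

A formal 2-cell thus has an underlying braid on each fibre. By analogy with braided monoidal categories, one would expect these braids to determine it. This is false. Write $\mathbf 2+\mathbf 2$ for the poset with four elements whose only relations are $a<a'$ and $b<b'$.

**Theorem 1.3** (Theorems 5.1 and 5.4). *Two parallel formal 2-cells are equal in each of the following cases:*

1. *$\Gamma$ is symmetric;*
2. *both are built from the two strengths, $\eta$, $\mu$ and $\Gamma^{\pm1}$, without the symmetry of $\mathcal K$;*
3. *both are built without $\Gamma^{-1}$, and they have the same braids;*
4. *they have the same braids, and no fibre contains $\mathbf 2+\mathbf 2$ as an induced subposet.*

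*The last condition is sharp. Every shape violating it, such as $T^2A\otimes T^2B\to T(A\otimes B)$, has parallel 2-cells with the same braids that differ for a 2-monad on **Cat**.*

Symmetric examples include the 2-monad for symmetric monoidal categories [HP02] and lax idempotent 2-monads [L11]. Non-symmetric examples include $M\times-$, for a braided strict monoidal category $M$ that is not symmetric, and the 2-monad of Section 4. The 2-monad for braided strict monoidal categories, cited as an example in [M25] following [CG13], is not one. For $A=B=1$, its two maps send $(\sigma_1,1)\in B_2\times B_2$ to braids with exponent sums 4 and 2, so they are not isomorphic. See [CG26] for the correction to [CG13].

The one-dimensional predecessor of Theorem 1.2 is the coherence theorem of Došen and Petrić for monoidal monads [DP09], which tracks occurrences of $T$ in the same way. Our Kleisli calculus is that of premonoidal categories [PR97], developed in dimension two by Paquet and Saville [PS23] and, in multicategorical form, by Slattery [S23]. Slattery shows that a strong relative pseudomonad is a pseudo-multifunctor on the base. For accessible $T$ on **Cat**, Bourke [B17] makes $T\text{-Alg}$ a monoidal bicategory. The groupoid $\mathcal B(P)$ is the construction of Deligne [D72] and Salvetti [S87], applied to the braid arrangement inside the order cone of $P$.

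Our formal cells do not involve diagonals or projections. Also, when a fibre contains $\mathbf 2+\mathbf 2$, Theorem 1.2 reduces the commutativity of a diagram to the word problem in $\mathcal B(P)$, which we do not solve in general.

**Outline:** Section 2 fixes definitions and sets up the Kleisli calculus. Section 3 constructs $\mathcal F$ and proves that it is free. Section 4 builds the separating 2-monad. Section 5 proves Theorem 1.3, and Section 6 proves Theorem 1.1. Routine material on multicategories is in Appendix A.

## 2. Pseudo commutative 2-monads

A symmetric monoidal 2-category means a symmetric monoidal **Cat**-enriched category. By Mac Lane's strictification we take its associators and unitors to be identities. We write $s$ for the symmetry, $\circ$ for horizontal composition and $\cdot$ for vertical composition. A *cell* is a 1-cell or a 2-cell, and 1-cells are identified with their identity 2-cells.

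Let $(T,\eta,\mu)$ be a 2-monad with strength $t\colon A\otimes TB\to T(A\otimes B)$. Put $t^*=Ts\circ t\circ s$, and
$$\omega=\mu\circ Tt\circ t^*,\qquad \omega'=\mu\circ Tt^*\circ t\ \colon\ TA\otimes TB\to T(A\otimes B).$$

**Definition 2.1** [HP02]. A *pseudo commutativity* is an invertible modification $\Gamma_{A,B}\colon\omega\Rightarrow\omega'$ such that:

1. $\Gamma_{A\otimes B,C}\circ(t\otimes1)=t\circ(1\otimes\Gamma_{B,C})$;
2. $\Gamma_{A,B\otimes C}\circ(1\otimes t)=\Gamma_{A\otimes B,C}\circ(t^*\otimes1)$;
3. $\Gamma_{A,B\otimes C}\circ(1\otimes t^*)=t^*\circ(\Gamma_{A,B}\otimes1)$;
4. $\Gamma\circ(\eta\otimes1)$ is an identity;
5. $\Gamma\circ(1\otimes\eta)$ is an identity;
6. $\Gamma_{A,B}\circ(\mu\otimes1)=(\mu\circ Tt^*\circ\Gamma_{TA,B})\cdot(\mu\circ T\Gamma_{A,B}\circ t^*)$;
7. $\Gamma_{A,B}\circ(1\otimes\mu)=(\mu\circ T\Gamma_{A,B}\circ t)\cdot(\mu\circ Tt\circ\Gamma_{A,TB})$.

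It is *symmetric* if $Ts\circ\Gamma_{B,A}\circ s=\Gamma_{A,B}^{-1}$. We call $(\mathcal K,T,\Gamma)$ a *model*, whether or not $\Gamma$ is symmetric.

**Notation 2.2.** The Kleisli 2-category has hom-categories $\mathcal K(A,TB)$. We write its cells as $k\colon A\rightsquigarrow B$, and its horizontal composition as $k;l=\mu\circ Tl\circ k$. Cells $Jf=\eta\circ f$ are called *pure*. They satisfy $Jf;k=k\circ f$ and $k;Jg=Tg\circ k$.

The strengths extend a Kleisli cell by *idle* tensor factors. This extension is 2-functorial, associative and compatible with symmetries. We therefore index tensor products by finite sets, and omit both idle factors and the symmetries that reorder factors. By 2-naturality of $t$, a pure cell commutes under $;$ with any Kleisli cell acting on other factors.

For 1-cells $k\colon A\rightsquigarrow A'$ and $l\colon B\rightsquigarrow B'$ acting on disjoint sets of factors, we have $k;l=\omega\circ(k\otimes l)$ and $l;k=\omega'\circ(k\otimes l)$. Define
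$$\Gamma_{k,l}=\Gamma_{A',B'}\circ(k\otimes l)\colon\ k;l\Rightarrow l;k .$$
The cell $\Gamma_{l,k}$ is defined by the same rule, with the factors of $l$ placed first. Symmetry says that $\Gamma_{l,k}=\Gamma_{k,l}^{-1}$ for all $k,l$.

**Lemma 2.3.** *In any model:*

(a) *$\Gamma_{k,l}$ is natural for 2-cells in $k$ and in $l$.*

(b) *$\Gamma_{k,l}$ is an identity if $k$ or $l$ is pure.*

(c) *$\Gamma_{k;k',\,l}=(\Gamma_{k,l};k')\cdot(k;\Gamma_{k',l})$ and $\Gamma_{k,\,l;l'}=(l;\Gamma_{k,l'})\cdot(\Gamma_{k,l};l')$.*

(d) *$\Gamma_{k,l}$ is unchanged by reordering the factors of $k$ or of $l$, or by counting idle factors among them.*

(e) *If $k,l,m$ act on disjoint sets of factors, then*
$$(\Gamma_{l,m};k)\cdot(l;\Gamma_{k,m})\cdot(\Gamma_{k,l};m)=(m;\Gamma_{k,l})\cdot(\Gamma_{k,m};l)\cdot(k;\Gamma_{l,m}).$$

*Proof.* Part (a) is the interchange law, and (b) is axioms 4 and 5.

For (c), precompose axiom 6 with $(Tk'\circ k)\otimes l$. By 2-naturality of $t^*$, the factor $\mu\circ T\Gamma\circ t^*$ becomes $k;\Gamma_{k',l}$. Since $\Gamma$ is a modification, the other factor becomes $\Gamma_{k,l};k'$. Axiom 7 gives the second formula in the same way.

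Reorderings are pure, so the first claim of (d) follows from (b) and (c). The second is axioms 1 and 3.

By (c), the two sides of (e) are $(\Gamma_{l,m};k)\cdot\Gamma_{k,\,l;m}$ and $\Gamma_{k,\,m;l}\cdot(k;\Gamma_{l,m})$. These agree by (a). ∎

Part (e) is the Yang–Baxter equation of [HP02, M25].

**Definition 2.4** [HP02]. Let $(A_i,a_i)$ and $(B,b)$ be strict $T$-algebras. Let $t_i\colon A_1\otimes\dots\otimes TA_i\otimes\dots\otimes A_n\to T(\bigotimes_j A_j)$ be given by the strengths. A *multimap* is a 1-cell $h\colon\bigotimes_j A_j\to B$ with invertible *constraints* $h_i\colon b\circ Th\circ t_i\Rightarrow h\circ a_i$ such that
$$h_i\circ\eta=1,\qquad h_i\circ\mu=(h_i\circ Ta_i)\cdot(b\circ Th_i\circ t_i),$$
and, for $i<j$,
$$(h_i\circ a_j)\cdot(b\circ Th_j\circ t_i)=(h_j\circ a_i)\cdot(b\circ Th_i\circ t_j)\cdot(b\circ Th\circ\Gamma_{t_i,t_j}).\tag{2.1}$$
Here $\eta,\mu,a_i,Ta_i$ act on the $i$th factor. A 2-cell of multimaps is a 2-cell $\alpha\colon h\Rightarrow h'$ with $h'_i\cdot(b\circ T\alpha\circ t_i)=(\alpha\circ a_i)\cdot h_i$ for all $i$. These form the **Cat**-multicategory $T\text{-Alg}$ (see Appendix A).

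## 3. The free pseudo commutative 2-monad

**Definition 3.1.** Let $P$ be a finite poset. Let $\operatorname{Lin}(P)$ be its set of linear extensions, written as words with smaller elements first. A triple $(L,L',L'')$ is *reduced* if no pair of elements changes its order both from $L$ to $L'$ and from $L'$ to $L''$.

The groupoid $\mathcal B(P)$ has object set $\operatorname{Lin}(P)$. It is generated by *simple* morphisms $[L,L']\colon L\to L'$, subject to
$$[L',L'']\cdot[L,L']=[L,L'']\qquad\text{for reduced triples.}$$
A *crossing* is a simple morphism $[KuvM,KvuM]$. The crossing in the opposite direction is not its inverse.

**Lemma 3.2.**

(a) *$\mathcal B(P)$ is presented by its crossings and two kinds of relations. Crossings in disjoint positions commute, and the braid relation holds for any three consecutive, pairwise incomparable letters.*

(b) *A map $\prod_i\operatorname{Lin}(P_i)\to\operatorname{Lin}(Q)$ that sends componentwise reduced triples to reduced triples induces a functor $\prod_i\mathcal B(P_i)\to\mathcal B(Q)$. This functor sends tuples of simple morphisms to simple morphisms.*

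*Proof.* (a) The stated relations hold, since both sides of each equal one simple morphism. Conversely, take a shortest sequence of adjacent transpositions from $L$ to $L'$. It reverses only pairs on which $L$ and $L'$ disagree, so it stays in $\operatorname{Lin}(P)$. Any two such sequences are related by commutation and braid moves [BB05, Theorem 3.3.1]. They therefore define one morphism $[L,L']$ in the groupoid presented by crossings. For a reduced triple, shortest sequences concatenate to a shortest sequence.

(b) We get a functor in each variable. Simple morphisms in different variables commute, since both composites equal the simple morphism that changes both variables. ∎

For $|P|=n$, let $\operatorname{br}\colon\mathcal B(P)\to B_n$ send a crossing in positions $i,i+1$ to the Artin generator $\sigma_i$. If $P$ is an antichain, the presentation in (a) is Artin's presentation lifted along the action of $B_n$ on orders. In that case $\operatorname{br}$ is faithful and $\mathcal B(P)$ is the groupoid of coloured braids.

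**Definition 3.3.** Fix a set of variables. A *forest* is a finite, possibly empty, $\otimes$-string of trees. A *tree* is a variable or an expression $TZ$ with $Z$ a forest.

We regard a forest as the poset of its occurrences of variables and of $T$, where $u<v$ when $v$ is in the scope of $u$. Occurrences of $T$ are called *nodes*. A *shape* $f\colon X\to Y$ is an order-preserving map that sends nodes to nodes, and sends the occurrences of each variable bijectively to occurrences of that variable. Put
$$\mathcal B(f)=\prod_{y\text{ a node of }Y}\mathcal B(f^{-1}y),\qquad \mathcal F(X,Y)=\coprod_f\mathcal B(f).$$
Thus a 1-cell is a shape with a linear extension $L_y$ of each fibre, and a 2-cell is a tuple $\alpha=(\alpha_y)$. It is *simple* if every $\alpha_y$ is, and its *braids* are the $\operatorname{br}(\alpha_y)$.

The composite of $(f,L)$ and $(g,M)$ has shape $gf$. Its orders are obtained by substituting the word $L_y$ for each letter $y$ of $M$. They are linear extensions because $f$ preserves order. Substitution preserves reduced triples: a pair in one fibre of $f$ is ordered by $L$, and any other pair is ordered by $M$. By Lemma 3.2(b), composition extends to 2-cells. We write $\beta[\alpha]$ for the result of substituting $\alpha$ into $\beta$.

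The tensor product is juxtaposition, and $T$ adds a root. The 1-cells $s$, $t$ and $\eta$ are the evident injections, and $\mu$ merges the two outermost nodes. The 1-cells $\omega,\omega'\colon TX\otimes TY\to T(X\otimes Y)$ have the same shape, and order the two roots as $uv$ and $vu$. Put $\Gamma=[uv,vu]$.

**Lemma 3.4.** *$\mathcal F$ is a model.*

*Proof.* The equations between 1-cells are read off from the shapes and orders. Horizontal composites, tensor products and images under $T$ of simple 2-cells are simple, and a simple 2-cell is determined by its boundary. This proves associativity, the unit laws and 2-naturality on generators. It also proves the modification condition and axioms 1–5. Axioms 6 and 7 are the relations for the reduced triples $(uu'v,\,uvu',\,vuu')$ and $(uvv',\,vuv',\,vv'u)$. ∎

Now fix a model $\mathcal K$ and an object of $\mathcal K$ for each variable. Each forest $X$ then gives an object $|X|$.

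**Definition 3.5.** Let $u$ be the root of a tree $TZ$ of $X$. Regard $1_{T|Z|}$ as a Kleisli 1-cell $T|Z|\rightsquigarrow|Z|$, with the other trees idle. This gives $\epsilon_u\colon|X|\rightsquigarrow|X\setminus u|$.

Let $S$ be a down-closed set of nodes. For $L=u_1\cdots u_k\in\operatorname{Lin}(S)$, put
$$\epsilon(L)=\epsilon_{u_1};\dots;\epsilon_{u_k}\colon|X|\rightsquigarrow|X\setminus S|,$$
with $\epsilon(L)=\eta$ for $k=0$. In a crossing $[KuvM,KvuM]$, both $u$ and $v$ are roots of $X\setminus K$. Put
$$\epsilon[KuvM,KvuM]=\epsilon(K);\Gamma_{\epsilon_u,\epsilon_v};\epsilon(M).$$

**Lemma 3.6.** *This defines a functor $\epsilon\colon\mathcal B(S)\to\mathcal K(|X|,T|X\setminus S|)$. It sends concatenation to Kleisli composition, and treats trees disjoint from $S$ as idle factors. If $L$ and $M$ lie in disjoint sets of trees, then*
$$\epsilon[LM,ML]=\Gamma_{\epsilon(L),\epsilon(M)}.$$

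*Proof.* We check the relations of Lemma 3.2(a). Disjoint crossings commute by interchange in the Kleisli 2-category, and the braid relation is Lemma 2.3(e). The next two claims hold on crossings, by the definition and by Lemma 2.3(d). The last follows from Lemma 2.3(b),(c), by induction on the lengths of $L$ and $M$. ∎

**Definition 3.7.** For a shape $f\colon X\to Y$, define a functor $|{-}|\colon\mathcal B(f)\to\mathcal K(|X|,|Y|)$ by induction on the size of $Y$.

1. Suppose $Y$ has trees $Y_1,\dots,Y_m$ with $m\neq1$. Each $f^{-1}Y_j$ is a union of trees of $X$, so $\alpha$ splits into cells $\alpha^j$. Put $|\alpha|=\bigotimes_j|\alpha^j|$, after reordering the trees of $X$.
2. If $Y$ is a variable, then $X=Y$. Put $|\alpha|=1$.
3. Suppose $Y=TZ$ has root $r$. Then $f^{-1}r$ is down-closed, and $\alpha$ restricts to a cell $\alpha'$ from $X\setminus f^{-1}r$ to $Z$. Put
$$|\alpha|=T|\alpha'|\circ\epsilon(\alpha_r)=\epsilon(\alpha_r);J|\alpha'|.$$

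This construction preserves tensor products and commutes with reordering the trees of $X$ or $Y$. The next lemma is the reason it preserves composition.

**Lemma 3.8.** *Let $\alpha$ be a cell of shape $f\colon X\to Y$. Let $S\subseteq Y$ be a down-closed set of nodes, and let $\beta$ be a morphism of $\mathcal B(S)$. Write $\alpha^S$ for the restriction of $\alpha$ to $X\setminus f^{-1}S\to Y\setminus S$. Then*
$$J|\alpha|;\epsilon(\beta)=\epsilon(\beta[\alpha]);J|\alpha^S|.$$

*Proof.* Both sides are functors of $(\alpha,\beta)$. We may therefore assume either that $\beta$ is an object, or that $\alpha$ is an object and $\beta$ is a crossing. Moreover, the formula for a concatenation $\beta_1\beta_2$ follows by applying it to $\beta_1$ and then to $\beta_2$. It is trivial for empty $S$. Two cases remain.

*Case 1: $S=\{u\}$.* Write $Y=TZ\otimes W$, with $u$ the root of $TZ$, and split $\alpha=\alpha^1\otimes\alpha^W$ accordingly. By clause 3,
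$$J|\alpha^1|;\epsilon_u=|\alpha^1|=\epsilon(\alpha_u);J|(\alpha^1)'|.$$
The pure cell $J|\alpha^W|$ acts on other factors, so it commutes with this one. The formula follows.

*Case 2: $\beta=[uv,vu]$ and $\alpha=(f,L)$ is a 1-cell.* Write $Y=TZ_1\otimes TZ_2\otimes W$, with roots $u$ and $v$, and split $\alpha=\alpha^1\otimes\alpha^2\otimes\alpha^W$. By Lemma 2.3(b),(c), pure 1-cells can be moved into and out of the subscripts of $\Gamma$. Using Case 1 in each subscript,
$$J|\alpha|;\Gamma_{\epsilon_u,\epsilon_v}=\Gamma_{J|\alpha^1|;\epsilon_u,\ J|\alpha^2|;\epsilon_v};J|\alpha^W|=\Gamma_{\epsilon(L_u),\epsilon(L_v)};J|\alpha^S|.$$
By Lemma 3.6, $\Gamma_{\epsilon(L_u),\epsilon(L_v)}=\epsilon[L_uL_v,L_vL_u]=\epsilon(\beta[\alpha])$. ∎

**Theorem 3.9.** *For every model $\mathcal K$, each assignment of objects to the variables extends uniquely to a 2-functor $\mathcal F\to\mathcal K$ strictly preserving $\otimes$, its unit, $s$, $T$, $\eta$, $\mu$, $t$ and $\Gamma$.*

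*Proof.* We show that $|\gamma|\circ|\alpha|=|\gamma\circ\alpha|$, by induction on the size of the target of $\gamma$. If the target is a variable there is nothing to prove. If it is not a tree, split both cells as tensor products. If it is a tree with root $r$, let $S$ be the fibre of $\gamma$ over $r$. Lemma 3.8 and induction give
$$|\gamma|\circ|\alpha|=J|\alpha|;\epsilon(\gamma_r);J|\gamma'|=\epsilon(\gamma_r[\alpha]);J|\gamma'\circ\alpha^S|=|\gamma\circ\alpha|.$$

Clause 3 gives $|T\alpha|=T|\alpha|$. Hence identities are preserved, by induction, and so are symmetries. For the cells $\eta,t,\mu,\Gamma$ of $\mathcal F$, the restriction $\alpha'$ in clause 3 is an identity. The cell $\epsilon(\alpha_r)$ is, respectively,
$$\eta,\qquad\epsilon_u=t,\qquad\epsilon_u;\epsilon_{u'}=\mu,\qquad\Gamma_{\epsilon_u,\epsilon_v}=\Gamma.$$

For uniqueness, apply Definition 3.7 with $\mathcal K=\mathcal F$. By induction it returns the cell we started with. It therefore writes every cell of $\mathcal F$ in terms of the structure that must be preserved. ∎

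We call the cells of $\mathcal F$, and their values in a model, *formal*. Formal 2-cells are *parallel* when they are parallel in $\mathcal F$.

## 4. A separating 2-monad on **Cat**

**Definition 4.1.** A *decision tree* is a finite rooted binary tree. Each internal vertex carries a *question* in $\mathbb N$, and its two outgoing edges carry the *answers* $0$ and $1$. The path from the root of a decision tree $d$ to a leaf $i$ spells a word $w_i(d)$ in the alphabet $\mathbb N\times\{0,1\}$.

Consider decision trees with leaves numbered $1,\dots,n$. A *move* $\pi\colon d\to d'$ is a family of letter-preserving bijections from the positions of $w_i(d)$ to those of $w_i(d')$. A composable pair of moves is *reduced* if no pair of positions in any word is reversed by both. Let $\mathcal D(n)$ be the groupoid generated by the moves, subject to $[\pi']\cdot[\pi]=[\pi'\pi]$ for reduced pairs.

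Grafting trees concatenates words. It sends tuples of moves to moves and preserves reduced pairs. As in Lemma 3.2(b), it makes $\mathcal D$ a symmetric **Cat**-operad. Let
$$DA=\coprod_n\mathcal D(n)\times_{\Sigma_n}A^n$$
be the associated 2-monad, with its usual strength. The actions of $\Sigma_n$ are free. So, once the leaves of its source are numbered, a morphism of $DA$ is uniquely a morphism of $\mathcal D(n)$ together with $n$ morphisms of $A$.

**Lemma 4.2.** *$D$ is pseudo commutative.*

*Proof.* Take trees with words $w_i$ and $w'_j$, and leaf labels $a_i$ and $b_j$. Then $\omega$ and $\omega'$ give trees with labels $(a_i,b_j)$ and words $w_iw'_j$ and $w'_jw_i$, respectively. Let $\Gamma$ be the move exchanging these two blocks, with identities on the labels.

This is natural for morphisms of labels and is a modification. It is also natural for a move in either tree. Indeed, that move reverses pairs inside one block, whereas $\Gamma$ reverses pairs in different blocks. The two composites in the naturality square are therefore reduced, and equal the same move.

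Axioms 1–3 hold because the strengths only change labels. Axioms 4 and 5 hold because one block is empty. Axioms 6 and 7 hold because moving a block past two others is the reduced composite of moving it past each. ∎

**Theorem 4.3.** *Interpret each variable as the discrete category $\mathbb N$ and $T$ as $D$. Then every functor $\mathcal F(X,Y)\to\mathbf{Cat}(|X|,|Y|)$ is injective on objects and on morphisms.*

*Proof.* Name the elements of $X$ by distinct natural numbers. Define objects $o_X,e_X$ of $|X|$, one tree at a time. At a variable, both are its name. At a tree $TZ$ with root $u$, put $o_{TZ}=\eta(o_Z)$. Let $e_{TZ}$ be the decision tree with the single question $u$, carrying $o_Z$ at answer $0$ and $e_Z$ at answer $1$.

Let $S$ be a down-closed set of nodes and $L\in\operatorname{Lin}(S)$. The decision tree $d_L$ underlying $\epsilon(L)(e_X)$ runs through $L$, and asks $u$ exactly when all predecessors of $u$ have received the answer $1$. Its leaves correspond to the down-closed subsets $E\subseteq S$. The word $w_E$ consists of the following letters, once each:
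$$(u,1)\ \text{ for }u\in E,\qquad (u,0)\ \text{ for }u\text{ minimal in }S\setminus E.\tag{4.1}$$
The leaf $S$ is the only one reached by answering $1$ throughout. Its questions spell $L$, and its label is $e_{X\setminus S}$.

Let $\mathcal C$ be the full subgroupoid on the decision trees whose words have the letters (4.1), in any order. It is a union of components. We claim that, for any $d\in\mathcal C$, the questions $u_1\cdots u_k$ of $w_S(d)$ form a linear extension of $S$.

Suppose that $E=\{u_1,\dots,u_j\}$ is down-closed, with $j<k$. By (4.1), the path to the leaf $E$ answers $1$ to each of $u_1,\dots,u_j$. It therefore follows the path to $S$ for $j$ steps and then meets the question $u_{j+1}$. By (4.1) again, $u_{j+1}$ is minimal in $S\setminus E$. The claim follows by induction.

Reading $w_S$ sends reduced pairs of moves to reduced triples, so it defines a functor $\rho\colon\mathcal C\to\mathcal B(S)$. For a crossing $\beta=[L,L']$, the component $\epsilon(\beta)_{e_X}$ is obtained by grafting components of $\Gamma$ and identities. It is thus a single move $d_L\to d_{L'}$ with identities on the labels, and $\rho$ sends it to $\beta$. By functoriality, $\rho$ recovers every morphism $\beta$ of $\mathcal B(S)$ from $\epsilon(\beta)_{e_X}$.

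We now recover any cell $\alpha$, including its shape, from the value of $|\alpha|$ at $e_X$. We use induction on $Y$. Clauses 1 and 2 of Definition 3.7 are immediate. In clause 3, the path with all answers $1$ gives $S=f^{-1}r$, and $\rho$ gives $\alpha_r$. The value on the label of that leaf is the value of $|\alpha'|$ at $e_{X\setminus S}$, which gives $\alpha'$ by induction. ∎

Thus a formal diagram commutes in all models if and only if it commutes in $\mathcal F$, if and only if it commutes for $D$.

## 5. Which diagrams commute

Call a formal cell *planar* if it can be built from identities, $\eta,\mu,t,t^*$ and $\Gamma^{\pm1}$ by composition, $\otimes$ and $T$. Call it *positive* if it can be built from the full structure, including $s$, without $\Gamma^{-1}$.

**Theorem 5.1.**

(a) *In a model with symmetric $\Gamma$, parallel formal 2-cells are equal.*

(b) *In any model, parallel planar 2-cells are equal.*

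(c) *In any model, parallel positive 2-cells with the same braids are equal.*

*Proof.* Given a shape, let $R$ order each fibre as its nodes are written in the source, from left to right. This is a linear extension.

(a) Let $[L,L']$ be a crossing in one fibre. By Definition 3.5 and symmetry, $|[L',L]|=|[L,L']|^{-1}$. One of the triples $(R,L,L')$ and $(R,L',L)$ is reduced. In either case,
$$|[L,L']|=|[R,L']|\cdot|[R,L]|^{-1}.$$
Composites of such cells and their inverses telescope. The value of a formal 2-cell therefore depends only on its boundary.

(b) Say that $u$ is *left of* $v$ if they are incomparable and $u$ is written first. If $f$ is the shape of a planar 1-cell and $f(x)$ is left of $f(y)$, then $x$ is left of $y$. Indeed, this holds for $\eta,\mu,t,t^*$, and it is preserved by composition, $\otimes$ and $T$.

A planar 2-cell is a vertical composite of cells $g\circ C(\Gamma)\circ f$ and their inverses. Here $f,g$ are planar 1-cells, and $C$ is built from $\otimes$ and $T$. The cell $C(\Gamma)$ changes $uv$ to $vu$ for one pair with $u$ left of $v$. So $g\circ C(\Gamma)\circ f$ is a simple cell $[L,L']$ reversing exactly the pairs in $f^{-1}u\times f^{-1}v$. Each such pair is ordered in $L$ as in $R$. Hence $(R,L,L')$ is reduced, and $[L,L']=[R,L']\cdot[R,L]^{-1}$. Composites again telescope.

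(c) On each fibre $P$, a positive cell is a composite of crossings. By Garside's theorem [G69], positive words that are equal in $B_n$ are connected by Artin relations through positive words. These relations preserve the set of pairs of strands that cross. So no intermediate word crosses comparable elements of $P$, and each step is a relation of Lemma 3.2(a). ∎

Positivity cannot be dropped from (c).

**Example 5.2.** Let $P=\mathbf 2+\mathbf 2$, with $a<a'$ and $b<b'$. This is the fibre of the shape $T^2A\otimes T^2B\to T(A\otimes B)$. The words
$$x=\sigma_2^2,\qquad y=\sigma_3\sigma_1^{-1}\sigma_2^2\sigma_1\sigma_3^{-1}$$
describe loops in $\mathcal B(P)$ at $aba'b'$. The first crosses $a'$ and $b$ twice. The second moves to $bab'a'$, crosses $a$ and $b'$ twice, and returns.

Their braids commute. Indeed, with $c=\sigma_3\sigma_2$, the braid relations give $x=c\sigma_3^2c^{-1}$ and $y=c\sigma_1^2c^{-1}$ in $B_4$.

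The loops do not commute. The poset $P$ has no three pairwise incomparable elements. The only relations in Lemma 3.2(a) therefore commute a crossing of $a,b$ with a crossing of $a',b'$. So there is a functor from $\mathcal B(P)$ to the free group on $p,q$ that sends
$$[aba'b',\,aa'bb']\mapsto p,\qquad[bab'a',\,bb'aa']\mapsto q,$$
and sends every other crossing to $1$. It maps $x$ to $p$ and $y$ to $q$.

Thus $xyx^{-1}y^{-1}$ is a formal 2-cell with trivial braid. By Theorem 4.3, its value for $D$ is not an identity.

To show that this is the only obstruction, we adapt Artin's combing of braids [A47].

**Lemma 5.3.** *Let $P=Q\sqcup\{z\}$, with $z$ incomparable to every element of $Q$. If $\operatorname{br}$ is faithful on $\mathcal B(Q)$, then it is faithful on $\mathcal B(P)$.*

*Proof.* Let $\iota\colon\mathcal B(Q)\to\mathcal B(P)$ append $z$. For $L\in\operatorname{Lin}(Q)$, let $F_L$ be the group of loops at $Lz$ made from crossings involving $z$ and their inverses.

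These crossings form a line of double edges. Hence $F_L$ is generated by loops $x_q$, one for each $q\in Q$. The loop $x_q$ moves $z$ by a simple morphism until it directly follows $q$, crosses these two letters twice, and returns along the inverse morphism. The braids of the $x_q$ freely generate the group of pure braids that become trivial when the last strand is deleted [A47]. So $\operatorname{br}$ is injective on $F_L$.

Let $e\colon L\to L'$ be a crossing of $u,v\in Q$. We claim that
$$\iota(e)F_L\iota(e)^{-1}=F_{L'}.$$
For $q\neq u,v$, both the simple morphism and the double crossing in $x_q$ commute with the crossing of $u,v$. So conjugation sends $x_q$ to $x_q$. For $x_u$ and $x_v$, first move $z$ to the position directly after these two letters; this also commutes with their crossing. The two loops then come from $\mathcal B(\{u,v,z\})$, the groupoid of coloured braids on three strands. There they generate the kernel of deleting $z$, which conjugation preserves. This proves the claim.

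For $N\in\operatorname{Lin}(P)$, let $\bar N$ be $N$ with $z$ deleted, and put $c_N=[\bar Nz,N]$. Let $e\colon N\to N'$ be a crossing. If it involves $z$, then $c_{N'}^{-1}\cdot e\cdot c_N\in F_{\bar N}$. Otherwise this composite equals $\iota[\bar N,\bar N']$, since
$$e\cdot c_N=[\bar Nz,N']=c_{N'}\cdot\iota[\bar N,\bar N'].$$
By the claim, every loop at $Lz$ therefore has the form $\zeta\cdot\iota(\gamma)$, with $\zeta\in F_L$ and $\gamma$ a loop in $\mathcal B(Q)$.

Suppose its braid is trivial. Deleting the last strand gives $\operatorname{br}(\gamma)=1$, so $\gamma=1$. Then $\operatorname{br}(\zeta)=1$, so $\zeta=1$. Since $\mathcal B(P)$ is a connected groupoid, this proves faithfulness. ∎

**Theorem 5.4.** *Parallel 2-cells of $\mathcal F$ of shape $f$ are determined by their braids if and only if no fibre of $f$ contains an induced $\mathbf 2+\mathbf 2$.*

*Proof.* Let $P$ be a fibre. The predecessors of each element of $P$ form a chain, so each connected component has a least element.

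Suppose $P$ contains no $\mathbf 2+\mathbf 2$. We prove that $\operatorname{br}$ is faithful by induction on $|P|$, the empty case being trivial. If $P$ is connected, deleting its least element does not change $\mathcal B(P)$, and only removes a straight strand from each braid. If $P$ is disconnected, at most one component has more than one element. Then $P$ has an isolated element, and Lemma 5.3 applies.

Conversely, suppose $Q=\{a<a',\ b<b'\}$ is an induced subposet. We may choose $a'$ to cover $a$ and $b'$ to cover $b$. Then no element outside $Q$ lies between two elements of $Q$. Let $K$ be a linear extension of the elements outside $Q$ that lie below some element of $Q$. Let $M$ be a linear extension of the remaining elements outside $Q$.

By Lemma 3.2(b), the map $L\mapsto KLM$ and restriction to $Q$ induce functors
$$\mathcal B(Q)\to\mathcal B(P)\to\mathcal B(Q),$$
whose composite is the identity. The first only adds straight strands to a braid. It therefore sends the commutator of Example 5.2 to a nontrivial loop with trivial braid. ∎

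Together with Theorem 4.3, this completes the proof of Theorem 1.3.

## 6. The free algebra multifunctor

We regard $\mathcal K$ as a symmetric **Cat**-multicategory with hom-categories $\mathcal K(A_1\otimes\dots\otimes A_n,B)$. Since $\mathcal F$ is a model, Definition 2.4 makes sense there. In particular, the equations below between cells on free algebras have parallel sides in $\mathcal F$.

**Definition 6.1.** Take distinct variables $A_1,\dots,A_n$, and number the nodes of $TA_1\otimes\dots\otimes TA_n$ by $1,\dots,n$. Put
$$\omega_n=\epsilon_1;\dots;\epsilon_n\colon\ TA_1\otimes\dots\otimes TA_n\to T(A_1\otimes\dots\otimes A_n).$$
Thus $\omega_0=\eta$, $\omega_1=1$ and $\omega_2=\omega$.

For the $i$th constraint, replace $TA_i$ by $T^2A_i$, with nodes $i<i'$. The required source and target have the orders
$$i\,1\cdots(i-1)\,i'\,(i+1)\cdots n\qquad\text{and}\qquad1\cdots(i-1)\,i\,i'\,(i+1)\cdots n.$$
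With $k=\epsilon_1;\dots;\epsilon_{i-1}$, define
$$(\omega_n)_i=\Gamma_{k,\epsilon_i}^{-1};\epsilon_{i'};\epsilon_{i+1};\dots;\epsilon_n.$$

**Lemma 6.2.** *In any model, $\omega_n$ is a multimap of free algebras, and*
$$\omega_n\circ(\omega_{k_1},\dots,\omega_{k_n})=\omega_{k_1+\dots+k_n}\qquad(n,k_j\ge0).$$
*For any cells $g_i\colon A_i\to B_i$, we also have $\omega_n\circ(Tg_1,\dots,Tg_n)=T(\bigotimes_ig_i)\circ\omega_n$ in $T\text{-Alg}$.*

*Proof.* Each $\epsilon_u$ and each $t_i$ is planar, being built from $t$ and $t^*$. By Lemma 2.3(d), $\Gamma_{k,l}$ is planar when $k,l$ are planar and the factors of $k$ precede those of $l$. So $(\omega_n)_i$ is planar, as is $\Gamma_{t_i,t_j}$ for $i<j$. The axioms of Definition 2.4 therefore equate parallel planar cells, and hold by Theorem 5.1(b).

In the composition formula, the underlying 1-cells have the same shape and order. Their constraints are parallel and planar, hence equal.

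Finally, $\omega_n$ and its constraints are built from 2-natural transformations and a modification, and each $Tg_i$ has identity constraints. This gives the last formula. ∎

**Theorem 6.3.** *In any model, $f\mapsto Tf\circ\omega_n$ defines a **Cat**-multifunctor $T\colon\mathcal K\to T\text{-Alg}$. Its underlying multifunctor $\mathcal K\to\mathcal K$ extends to a symmetric **Cat**-multifunctor $\mathcal K\times\mathcal B\to\mathcal K$.*

*Proof.* Identities are preserved because $\omega_1=1$. Lemma 6.2 gives, for 1-cells and 2-cells alike,
$$Tf\circ\omega_n\circ(Tg_j\circ\omega_{k_j})_j=T\Big(f\circ\bigotimes_jg_j\Big)\circ\omega_{k_1+\dots+k_n}.$$
So composition is preserved.

The operad $\mathcal B$ consists of the groupoids $\mathcal B(\{1,\dots,n\})$ of antichains. Its composition is substitution, and $\Sigma_n$ acts by relabelling. Send $(f,\beta)$ to $Tf\circ\epsilon(\beta)$. For $\beta$ the standard order, this is $Tf\circ\omega_n$.

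Let $s_\sigma$ denote the symmetry that permutes factors by $\sigma$. The definition of composition in $\mathcal F$ gives
$$\epsilon(\beta)\circ\bigotimes_j\epsilon(\beta_j)=\epsilon(\beta[\beta_1,\dots,\beta_n]),\qquad\epsilon(\beta)\circ s_\sigma=Ts_\sigma\circ\epsilon(\beta\sigma).$$
These hold in $\mathcal K$ by Theorem 3.9. Together with the naturality of $\epsilon(\beta)$ in the objects $A_i$, they show that composition and the symmetric group actions are preserved. ∎

**Theorem 6.4.** *Permuting inputs and constraints preserves the multimaps of $T\text{-Alg}$ if and only if $\Gamma$ is symmetric. In that case $T\colon\mathcal K\to T\text{-Alg}$ is pseudo symmetric.*

*Proof.* Put $\Gamma^\dagger_{A,B}=(Ts\circ\Gamma_{B,A}\circ s)^{-1}$. Suppose a permutation reverses the order of inputs $i<j$. Then axiom (2.1) for the permuted data is (2.1) for the original data with $\Gamma^\dagger$ in place of $\Gamma$. So permutations preserve multimaps when $\Gamma=\Gamma^\dagger$.

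Conversely, suppose the transpose of $\omega_2$ is a multimap. Then $\omega_2$ satisfies (2.1) for both $\Gamma$ and $\Gamma^\dagger$. Cancelling its invertible constraints gives
$$\mu\circ T\omega\circ\Gamma_{TA,TB}=\mu\circ T\omega\circ\Gamma^\dagger_{TA,TB}.$$
Precompose with $T\eta\otimes T\eta$. Both $\Gamma$ and $\Gamma^\dagger$ are modifications, and $\mu\circ T\omega\circ T(\eta\otimes\eta)=1$. Hence $\Gamma_{A,B}=\Gamma^\dagger_{A,B}$.

Now assume symmetry. The multimaps $Ts_\sigma\circ\omega_n$ and $\omega_n\sigma$ have underlying formal 1-cells of the same shape. Let $\theta_\sigma$ be the simple 2-cell from the first to the second. All the constraints involved are formal, so $\theta_\sigma$ is a 2-cell of multimaps by Theorem 5.1(a). Define
$$T_{\sigma;f}=Tf\circ\theta_\sigma.$$
This is invertible, and it is natural in $f$ by interchange.

Consider the four axioms of Definition A.2. In the unit and product axioms, each side is $Tf$ composed with a formal 2-cell. In the two equivariance axioms, naturality moves all the $Tg_j$ to the end. Each side is then $T(f\circ\bigotimes_jg_j)$ composed with a formal 2-cell. In every case the two formal 2-cells are parallel, so they agree by Theorem 5.1(a). ∎

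When $\mathcal K$ has finite products and $\Gamma$ is symmetric, Theorem 5.1(a) also shows that our constraints and pseudo symmetry isomorphisms are those of [M25].

## Appendix A

**Remark A.1.** The construction of $T\text{-Alg}$ in [HP02] needs only a symmetric monoidal structure. We indicate the verification.

For an algebra $(B,b)$, a 1-cell $x\colon E\to B$ and a Kleisli cell $k\colon C\rightsquigarrow E$, put $k^*x=b\circ Tx\circ k$. Then $(k;l)^*=k^*l^*$. Write $h(x)=h\circ\bigotimes_ix_i$. If $k$ lands in the source of $x_i$, whiskering $h_i$ gives
$$h_i^k\colon k^*h(x)\Rightarrow h(\dots,k^*x_i,\dots),$$
naturally in $k$ and $x$. The axioms of Definition 2.4 say that $h_i^k=1$ for pure $k$, and that
$$h_i^{k;l}=h_i^k\cdot k^*h_i^l,\qquad h_i^k\cdot k^*h_j^l=h_j^l\cdot l^*h_i^k\cdot\Gamma_{k,l}^*h\quad(i<j).$$

Consider a composite $p=h\circ(g^1,\dots,g^n)$. For an input $r$ belonging to $g=g^j$, its constraint is $p_r^k=h(g_r^k)\cdot h_j^k$. The unit axiom for $p$ is immediate.

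If $r$ and $r'$ both belong to $g$, naturality in $x$ gives
$$p_r^k\cdot k^*p_{r'}^l=h(g_r^k\cdot k^*g_{r'}^l)\cdot h_j^{k;l}.$$
For $r=r'$, this gives the multiplication axiom. For $r<r'$, it gives (2.1), using (2.1) for $g$ and the naturality of $h_j^{k;l}$ for the 2-cell $\Gamma_{k,l}$.

If instead $r'$ belongs to $\tilde g=g^{j'}$ with $j'\neq j$, then
$$p_r^k\cdot k^*p_{r'}^l=h(g_r^k,\tilde g_{r'}^l)\cdot h_j^k\cdot k^*h_{j'}^l,$$
and (2.1) for $p$ follows from (2.1) for $h$.

Associativity, units, composition of 2-cells and, for symmetric $\Gamma$, equivariance follow from the formula for $p_r^k$ and naturality.

**Definition A.2** [Y23]. Let $F$ be a **Cat**-multifunctor between symmetric **Cat**-multicategories, preserving units and composition strictly. It is *symmetric* if it also preserves the symmetric group actions. A *pseudo symmetry* for $F$ consists of isomorphisms $F_{\sigma;f}\colon F(f\sigma)\Rightarrow F(f)\sigma$, natural in $f$, such that
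$$F_{\mathrm{id};f}=1,\qquad F_{\sigma\tau;f}=(F_{\sigma;f}\,\tau)\cdot F_{\tau;f\sigma}.$$
For $p=f\circ(g_1,\dots,g_n)$, it must also satisfy
$$F_{\sigma\langle\mathrm{id}\rangle;p}=F_{\sigma;f}\circ(Fg_{\sigma(1)},\dots,Fg_{\sigma(n)}),\qquad F_{\tau_1\oplus\dots\oplus\tau_n;\,p}=Ff\circ(F_{\tau_1;g_1},\dots,F_{\tau_n;g_n}).$$
Here $\sigma\langle\mathrm{id}\rangle$ is the block permutation induced by $\sigma$.
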